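# Motion, Pinning and Percolation of Kinks in Bistable Reaction-Diffusion Equations with Quasi-Discrete Sources of Reaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a bistable reaction-diffusion equation whose reaction term is multiplied by a sum of narrow Gaussians centered on an arbitrary separated set of sites in $\mathbb R^n$. The known equation of front motion for such media describes the limit of thin fronts with the sources held fixed. We let the sources narrow as well, with estimates uniform in the front width and in the imbalance between the phases. We prove that fronts obey an explicit dilation law inside each Voronoi cell, and that propagation is governed by a single critical distance between sites, the same in every dimension. This distance is determined by an ordinary differential equation, with an error small compared with the length on which the sources decay between sites. The front equation gives the correct threshold only for nearly balanced phases. The pattern finally selected consists of the Voronoi cells of the percolation clusters reached by the initial data.

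## 1 Introduction

The subject of this paper is the equation

$$\phi_t=D\,\Delta\phi+\alpha\,\beta(x)\,[f(\phi)+h],\qquad \beta(x)=\sum_{p\in X}e^{-\eta|x-p|^2},\tag{1}$$

in $\mathbb R^n$, $n\ge1$. Here $D$, $\alpha$ and $\eta$ are positive constants, and $X$ is a finite or infinite set of sites at mutual distances at least $d_0$. The function $f$ is smooth and odd, with $f(1)=0$. For some $\phi^*\in(0,1)$ it satisfies $f'>0$ for $|\phi|<\phi^*$ and $f'<0$ for $|\phi|>\phi^*$. The standard example is $f=(\phi-\phi^3)/2$. We fix any $h_0>0$ for which $f+h_0$ still has three zeros. For $0\le h\le h_0$ we put $g=f+h$ and call its zeros $a_-<a_0<a_+$. Negative $h$ is covered by the symmetry $\phi\to-\phi$.

No order is imposed on $X$, so the following situations are all included.

Case 1) Points on a line. This also describes planar fronts crossing parallel stripes.

Case 2) A lattice in the plane or in space.

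Case 3) A disordered array, such as a sample of a hard-core point process.

Equations of this kind model calcium release from discrete sites. Keener [1] showed in one dimension that waves fail when the sites are too far apart. Rotstein, Zhabotinsky and Epstein [2] studied (1) in one and two dimensions. Measuring length in units of $d_0$ and time in units of $d_0^2/D$, and renaming $\eta d_0^2$ as $\eta$, one obtains

$$\phi_t=\Delta\phi+\epsilon^{-2}\beta(x)\,g(\phi),\qquad \epsilon=d_0^{-1}\sqrt{D/\alpha},\tag{2}$$

with sites at mutual distances at least $1$. For $\epsilon\to0$ and $h=O(\epsilon)$, a formal expansion led them to a law of motion whose geometric form is

$$V=-\kappa-\tfrac12\,\partial_\nu\log\beta+c_0\,\frac h\epsilon\,\sqrt\beta .\tag{3}$$

Here $V$ is the velocity along the normal $\nu$ leaving the phase $a_+$, $\kappa$ is the curvature, and $c_0$ is a constant defined below. From (3) they deduced pinning of one-dimensional and radial fronts. They computed some nonradial fronts, and left open how the final pattern is selected.

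Rigorous versions of (3) and of related laws are due to Nakamura, Matano, Hilhorst and Schätzle [3], Alfaro, Hilhorst and Matano [4] and, for weak solutions, Ganedi, Marveggio and Stinson [5]. In these works the heterogeneity is fixed and nondegenerate while $\epsilon\to0$. Cristoferi, Ganedi and Pignatelli [6] allow it to oscillate rapidly, with bounded contrast.

Propagation failure has a separate literature. In one dimension, Lewis and Keener [7] reduced block by a passive gap to the existence of a steady state and found the critical gap length; see also [8]. In higher dimensions, Feldman and Morfe [9] constructed periodic media that pin fronts in every direction. Ducasse and Rossi [10] and Berestycki, Hamel and Matano [11] gave sufficient conditions for blocking and for invasion in perforated domains, and Caputo et al. [12] obtained approximate thresholds from a reduced model. We know of no matching upper and lower bounds for the threshold of (1) in dimension two or more.

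The sources are quasi-discrete when $\eta$ is large. The contrast of $\beta$ is then exponential in $\eta$, and between two sites $\beta$ varies on the length $1/\eta$. The local width $\epsilon/\sqrt\beta$ of a front need not be small on that scale, so (3) cannot be taken for granted at the places where pinning occurs.

To state our results we recall the travelling kink [13,14]. For $|h|\le h_0$ there are a unique speed $c(h)$ and a unique increasing $\Psi_h$ with

$$\Psi_h''-c(h)\Psi_h'+f(\Psi_h)+h=0,\qquad\Psi_h(\pm\infty)=a_\pm,\quad\Psi_h(0)=a_0.\tag{4}$$

The speed is continuous, has the sign of $h$, and satisfies $c(h)=c_0h+o(h)$ with $c_0=2/\int\Psi_0'^2$. The tails of $\Psi_h$ and $\Psi_h'$ are exponential, uniformly for small $|h|$.

The passage of a front between two sites turns out to be decided by the *gap problem*

$$U''+\lambda\cosh\xi\;g(U)=0,\qquad U'<0,\qquad U(-\infty)=a_+,\quad U(+\infty)=a_-.\tag{5}$$

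**Proposition 1.** *There is a positive continuous function $\Lambda$ on $(0,h_0]$ such that (5) is solvable exactly when $0<\lambda\le\Lambda(h)$. Moreover*

$$6\sqrt3\,c(h)^2\Lambda(h)<1,\qquad\lim_{h\to0}6\sqrt3\,c(h)^2\Lambda(h)=1.\tag{6}$$

We define the *critical distance* $d_c$ as the unique positive root of

$$\frac{2\,e^{-\eta d_c^2/4}}{(\epsilon\,\eta\,d_c)^2}=\Lambda(h),\tag{7}$$

and set $d_c=0$ if $h=0$. We define $r_\epsilon>0$ by $e^{-\eta r_\epsilon^2}=\epsilon^2$; farther than $r_\epsilon$ from the sites the reaction is negligible. Given $\gamma>0$, the *trimmed cell* $V_p$ consists of the points $x$ such that $|x-p|\le\min(r_\epsilon-\gamma,1/\gamma)$ and the ball $B(x,\gamma)$ lies in the Voronoi cell of $p$.

**Theorem 2.** *For $0<\gamma\le1/4$ there is $\eta_0=\eta_0(n,f,h_0,\gamma)$ with the following property. Let $\eta\ge\eta_0$, $0<\epsilon\le e^{-\gamma\eta}$, $0\le h\le h_0$ and $d_c\le1/\gamma$. Let $X$ be any set of sites at mutual distances at least $1$, and let $\phi$ solve (2) with measurable data $a_-\le\phi_0\le a_+$.*

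*(a) Motion. Let $x\in V_p$, $t\ge0$ and $x'=p+e^{-\eta t}(x-p)$, with $|x'-p|\ge d_c/2+\gamma$. If $\phi_0=a_\pm$ on $B(x',\gamma)$, then $|\phi(x,t)-a_\pm|\le\gamma$.*

*(b) Propagation. Let $\phi_0=a_+$ on a ball of radius $\gamma$ centered within $d_c/2$ of a site $p$. Suppose that $q=p$, or that $q$ is joined to $p$ by a chain of sites with steps at most $d_c-\gamma/\eta$. Then $\liminf_{t\to\infty}\phi\ge a_+-\gamma$ on $V_q$.*

*(c) Failure. Let $Y\subset X$ satisfy $\operatorname{dist}(Y,X\setminus Y)\ge d_c+\gamma/\eta$, and let $\phi_0=a_-$ within distance $d_c/2+\gamma$ of $Y$. Then for every $q\in Y$ we have $\phi(q,t)\le a_-+\gamma$ for all $t$, and $\limsup_{t\to\infty}\phi\le a_-+\gamma$ on $V_q$.*

Since $\gamma$ is arbitrary, (b) and (c) locate the critical spacing up to $o(1/\eta)$. Equivalently, they give the critical value of $\epsilon$ up to a factor $1+o(1)$. No relation between $h$ and $\epsilon$ is required beyond $d_c\le1/\gamma$, and the initial front need not be smooth.

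Section 2 establishes a local form of (3) on the scale $1/\eta$. Section 3 treats the one-dimensional gap problem and proves Proposition 1. In Section 4 we prove Theorem 2 and apply it to lattices and disordered arrays. Section 5 discusses the results and their limits.

## 2 Asymptotic Analysis: The Local Law of Front Motion

We prove Theorem 2 by contradiction. We therefore fix $\gamma$ and a sequence of admissible data with $\eta=\eta_j\to\infty$. We usually omit the index $j$ and extract subsequences without comment. In particular $h$ converges and $d_c\to d$. Points, sites and functions may be chosen freely for each $j$, so statements proved for large $j$ are uniform with respect to them.

Sub- and supersolutions are meant in the viscosity sense. Except for explicit barriers, they take values in $[a_-,a_+]$. We use the standard facts that upper relaxed limits and regularized suprema of subsolutions are subsolutions, and likewise for supersolutions [15].

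Fix $\theta$ with $\phi^*<\theta<-a_-(h_0)$. There are $\omega,L>0$, independent of $h$, such that $f'\le-\omega$ on $[a_-,-\theta]\cup[\theta,a_+]$ and $|f'|\le L$ on $[a_-,a_+]$.

For $S\subset X$ put $b_S(x)=(\epsilon\eta)^{-2}\sum_{p\in S}e^{-\eta|x-p|^2}$, and let $b=b_X$. Since the sites are separated,

$$e^{-\eta\rho^2}\le(\epsilon\eta)^2b_S(x)\le Ce^{-(\eta-1)\rho^2},\qquad\rho=\operatorname{dist}(x,S).\tag{8}$$

Around points $(x_j,t_j)$ with $x_j$ at bounded distance from $X$, we introduce the inner variables $y=\eta(x-x_j)$ and $\tau=\eta^2(t-t_j)$. Equation (2) becomes

$$u_\tau=\Delta u+b\,g(u).\tag{9}$$

Let $\mu=b(x_j)$ and $\pi_p=b_p(x_j)/\mu$. Then

$$\frac b\mu=e^{-|y|^2/\eta}\sum_p\pi_p\,e^{2(p-x_j)\cdot y}\ \longrightarrow\ \hat b(y)=\sum_i\pi_i\,e^{e_i\cdot y}\quad\text{in }C^\infty_{loc}.\tag{10}$$

The last sum is finite. It comes from sites whose squared distance to $x_j$ is within $O(1/\eta)$ of the minimum, so all the $e_i$ have length $2\lim\operatorname{dist}(x_j,X)$. We also set $F=\lim c(h)\sqrt\mu\in[0,\infty]$.

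Suppose a subsolution of (9) satisfies $u\le-\theta$ in $B(0,r)\times[-r^2,0]$, and that $b\ge\mu'$ there. Comparing $u-a_-$ with $(|y|^2-\tau)/r^2+(2n+1)/(\omega\mu'r^2)$ gives the *decay estimate*

$$u(0,0)-a_-\le C/(\mu'r^2).\tag{11}$$

The same bound holds for $a_+-u$ if $u\ge\theta$ is a supersolution.

The next lemma is the form of (3) that we need. Its proof adapts the barriers of Barles, Soner and Souganidis [14] to the metric $b\,|dy|^2$.

**Lemma 3.** *Assume $\mu\to\infty$. Let $|\nu|=1$, $v\in\mathbb R$ and $\Pi=\{\tau\le0,\ y\cdot\nu<v\tau\}$. Let $u_j$ be defined in a fixed backward neighborhood of the origin.*

*(−) Suppose the $u_j$ are subsolutions, $u_j\le-\theta$ on each compact subset of $\Pi$ for large $j$, and $v<-\frac12\partial_\nu\hat b(0)-F$. Then $u_j(0,0)-a_-\to0$.*

*(+) Suppose the $u_j$ are supersolutions, $u_j\ge\theta$ on each compact subset of $\Pi$ for large $j$, and $v<-\frac12\partial_\nu\hat b(0)+F$. Then $u_j(0,0)-a_+\to0$.*

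*Proof.* In case (−), $F$ is finite, so $h\to0$. Choose $F'>F$, $v'>v$ and $\sigma>0$ with

$$v'+2\sigma(n-1)<-\tfrac12\partial_\nu\hat b(0)-F',$$

and put $h'=F'/(c_0\sqrt\mu)$. Then $h'-h$ and $a_\pm(h')-a_\pm(h)$ are at least $\mu^{-1/2}/C$.

Let $S_j$ be the signed distance, in the metric $(b/\mu)|dy|^2$, to the sphere $y\cdot\nu+\sigma|y|^2=0$, taken positive outside. Near $0$ we have $|\nabla S_j|^2=b/\mu$ and $S_j\to S$ in $C^2$, where

$$\Delta S(0)=2\sigma(n-1)+\tfrac12\partial_\nu\hat b(0),\qquad S=(1+O(|y|))\,(y\cdot\nu+\sigma|y|^2).$$

For $W=\Psi_{h'}\big(\sqrt\mu\,(S_j-v'\tau-s)\big)$, with $s$ constant, equation (4) gives

$$W_\tau-\Delta W-b\,g(W)=\sqrt\mu\,\Psi_{h'}'\Big(-v'-\Delta S_j-\frac{c(h')\,b}{\sqrt\mu}\Big)+b\,(h'-h).$$

This is positive in a small fixed cylinder $B(0,r)\times[-r^2,0]$.

At points of the cylinder outside $\Pi$, for small $r$, we have $S-v'\tau\ge\frac12(v'-v)|\tau|+\frac12\sigma|y|^2$. Choose $s>0$ so that $S-v'\tau\ge3s$ on the part of the parabolic boundary outside $\Pi$. The boundary points with $S-v'\tau\le2s$ then form a compact subset of $\Pi$, and there (11) gives $u_j\le a_-(h)+C/\mu<a_-(h')<W$. At the other boundary points $W$ is exponentially close in $\sqrt\mu$ to $a_+(h')$, so $W\ge a_+(h)\ge u_j$. Hence $u_j\le W$ in the cylinder. In particular $u_j\le-\theta$ in a smaller fixed cylinder, and (11) completes the proof.

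In case (+), choose a finite $F'<F$ and $v'>v$, $\sigma>0$ with $v'+2\sigma(n-1)<-\frac12\partial_\nu\hat b(0)+F'$. Define $h'$ as before; now $h-h'\ge\mu^{-1/2}/C$. The function $\Psi_{h'}\big(-\sqrt\mu\,(S_j-v'\tau-s)\big)$ is a subsolution, and the argument is the same with the inequalities reversed. ∎

When $\mu$ stays bounded, the front is as wide as the scale of the medium and Lemma 3 does not apply. The following result replaces it.

**Lemma 4.** *There is $\mu_0=\mu_0(f,h_0)>0$ with the following property. Let $w$ be a finite positive combination of exponentials $e^{e_i\cdot y}$ with $|e_i|=1$. If $\Delta u+w\,g(u)\ge0$ in $\mathbb R^n$ and $u\le-\theta$ on $\{w>\mu_0\}$, then $u\equiv a_-$.*

*Proof.* Let $\psi(\zeta)$ be smooth and nonincreasing, equal to $C_1-\zeta-e^{\zeta/2}$ for $\zeta\le0$, and constant for $\zeta\ge1$. Take $C_1$ so large that $\psi\ge1$ and $\frac\omega2\psi\ge1+\sup\psi''$. Then take $\mu_0<1$ so small that $Le^\zeta\psi\le\frac18e^{\zeta/2}$ for $e^\zeta\le\mu_0$. Put $q=L$ for $e^\zeta\le\mu_0$ and $q=-\omega/2$ otherwise. Then

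$$\max(\psi',\psi'')+q\,e^\zeta\psi\le-\tfrac18\min(1,e^{\zeta/2}).\tag{12}$$

Now let $\zeta=\log w$. Since $\Delta w=w$ and $|\nabla\zeta|\le1$,

$$\Delta\psi(\zeta)=|\nabla\zeta|^2\psi''+(1-|\nabla\zeta|^2)\psi'\le\max(\psi',\psi'').$$

Suppose $M=\sup(u-a_-)/\psi(\zeta)>0$, and take a maximizing sequence $y_i$. Along it $\zeta$ is bounded below, since $u$ is bounded. For $\sigma>0$ and large $i$, the function $u-a_--M\psi-\sigma|y-y_i|^2$ has a maximum within distance $1$ of $y_i$. At this maximum $\frac12M\psi\le u-a_-\le M\psi$, so $g(u)\le qM\psi$. The subsolution inequality and (12) give $0\le-M/C+2n\sigma$, with $C$ independent of $\sigma$. This is false for small $\sigma$. ∎

## 3 Front Motion in 1D: The Gap Problem

Let $\Lambda(h)$ be the supremum of the $\lambda$ for which (5) is solvable, and write $w=\lambda\cosh\xi$. We first show that a supersolution is enough for solvability, in the spirit of [7].

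**Lemma 5.** *Let $h>0$. If $v''+w\,g(v)\le0$ on $\mathbb R$, $v(-\infty)=a_+$ and $v\not\equiv a_+$, then (5) is solvable.*

*Proof.* Since $\int_u^{a_+}g>0$ for $a_-\le u<a_+$, the equation $P''+g(P)=0$ has a decreasing solution on $(-\infty,0]$ with $P(-\infty)=a_+$ and $P(0)=a_-$. Extend it by $a_-$. Choose $\xi_1<0$ with $v\ge\theta$ on $(-\infty,\xi_1]$, and set $\underline u=P\big(\int_{\xi_1}^\xi\sqrt w\big)$. This is a subsolution, because $\underline u''+wg(\underline u)=P'\,(\sqrt w)'\ge0$ for $\xi<\xi_1$. A positive maximum of $\underline u-v$ would occur where both functions lie in $[\theta,a_+]$, which is impossible since $g'<0$ there. Thus $\underline u\le v$.

The least supersolution $U$ above $\underline u$ is a classical solution, and $U\le v$. It tends to $a_+$ at $-\infty$ and is strictly concave there, so $U'<0$ near $-\infty$. At a first critical point $\xi_2$ we would have $U''>0$ and $g(U)<0$. Freezing $U$ to the right of $\xi_2$ would then give a supersolution above $\underline u$ that is somewhere below $U$. Hence $U'<0$ everywhere. The limit $U(+\infty)$ is a zero of $g$. It is not $a_0$, for then $U$ would be concave and bounded on $\mathbb R$. ∎

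Next we construct one barrier that serves for a whole family of gaps.

**Lemma 6.** *Let $h>0$ and $0<\lambda_1<\Lambda(h)$. There are $m>\lambda_1$, $\sigma>0$ and a smooth function $\tilde U$ such that*

$$\tilde U''+w_k\,[g(\tilde U)+\sigma]\le0,\qquad w_k(\zeta)=m(\cosh\zeta+k\sinh\zeta),\tag{13}$$

*for every $k\in[k_1,1]$, where $k_1=\sqrt{1-\lambda_1^2/m^2}$. Moreover $\tilde U(-\infty)>a_+$, $\inf\tilde U>a_-$ and $\tilde U(+\infty)<-\theta$.*

*Proof.* Let $U$ solve (5) for some $\lambda_2>\lambda_1$, with $U(\xi_0)=a_0$. In the variable $\zeta=\xi-\xi_0$ its weight is $w_{k_2}$, where $m=\lambda_2\cosh\xi_0$ and $k_2=\tanh\xi_0$. Note that $|k_2|<k_1$. For $k\ge k_1$,

$$U''+w_kg(U)=m(k-k_2)\sinh\zeta\;g(U)<0\qquad(\zeta\ne0),$$

because $g(U)$ has the sign of $-\zeta$.

Choose $R>1$ with $|U|>\theta$ for $|\zeta|\ge R$. Let $\varphi$ be smooth, equal to $-\zeta^2$ near $0$ and to $1$ for $|\zeta|\ge R$. Put $\tilde U=U+s\varphi$ with $s>0$ small. The perturbation changes the left side above by $s(-2+O(\zeta^2))$ near $0$, and by at most $-s\,w_k/C$ for $|\zeta|\ge R$. On the remaining compact set it changes a strictly negative quantity by $O(s)$. This gives (13). ∎

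*Proof of Proposition 1.*

*Positivity.* With $\zeta=\xi+\log(\lambda/2)$ we have $w=e^\zeta+\frac14\lambda^2e^{-\zeta}$. Take $\psi$ from Lemma 4 and put $v=\min(a_+,a_-+s\psi)$, with $s$ so small that $v\le-\theta$ for $e^\zeta\ge\mu_0$. By (12), on the half-line $\{v<a_+\}$ we have $v''+e^\zeta g(v)\le-\frac s8\min(1,e^{\zeta/2})$. The remaining term $\frac14\lambda^2e^{-\zeta}g(v)$ is negative for $e^\zeta\ge\mu_0$, and is $O(\lambda^2)$ on the rest of that half-line. Lemma 5 therefore applies for small $\lambda$.

*Upper bound.* For a solution of (5), regard $P=-U'/\sqrt w$ as a function of $u=U$. Then

$$PP_u-KP+g=0,\qquad K=\frac{w'}{2w^{3/2}},\qquad P(a_\pm)=0.\tag{14}$$

The end values follow from the mean value theorem on intervals of length $w^{-1/2}$. The maximum of $K$ is $(6\sqrt3\lambda)^{-1/2}$, attained only at the point $\xi_*>0$ with $\cosh\xi_*=\sqrt3$. The function $P_c=\Psi_h'$, regarded as a function of $\Psi_h$, solves (14) with $K$ replaced by $c=c(h)$.

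Suppose that $K\le c$ everywhere. Then $E=P^2-P_c^2$ satisfies $E_u=2(K-c)P+2cE/(P+P_c)$. If $E\le0$ at an interior point, it decreases from there on and cannot vanish at $a_+$. So $P>P_c$ throughout. On $(a_-,a_0)$ this gives

$$(P-P_c)_u=K-c+\frac{g\,(P-P_c)}{PP_c}<0,$$

which is incompatible with $P-P_c\to0$ at $a_-$. Hence solvability requires $6\sqrt3c^2\lambda<1$.

*Continuity.* Let $U_i$ solve (5) with $(\lambda_i,h_i)\to(\lambda,h)$, where $\lambda,h>0$. By (14) the $P_i$ are uniformly bounded, and $\int_{a_-}^{a_+}g=\int KP_i\,du$. The left side is bounded below, and $K\to0$ as $|\xi|\to\infty$. So $U_i$ drops by a fixed amount on a fixed interval, and a subsequence converges to a nonconstant monotone solution. This solution crosses $a_0$, since otherwise it would be bounded and concave or convex. It therefore solves (5). Thus $\Lambda$ is attained and upper semicontinuous.

For $\lambda_1<\Lambda(h)$, the weight $w_{k_1}$ is a translate of $\lambda_1\cosh$. By (13), $\min(\tilde U,a_+(h'))$ satisfies the hypotheses of Lemma 5 for every $h'$ near $h$. So $\Lambda$ is lower semicontinuous, and (5) is solvable for all $\lambda\le\Lambda(h)$.

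*The limit $h\to0$.* Fix $\sigma\in(0,1)$. Put $h'=(1+\sigma)h$, $\lambda=(1-\sigma)/(6\sqrt3c(h')^2)$, $S=\int_{\xi_*}^\xi\sqrt w$ and $v=\Psi_{h'}(-S)$. Then

$$v''+wg(v)=w\big[(c(h')-K)\Psi_{h'}'(-S)-\sigma h\big].$$

On a fixed neighborhood of $\xi_*$ we have $K>c(h')$. Outside it $|S|\ge1/(Ch)$, so the first term in the bracket is $o(h)$. Thus Lemma 5 applies to $\min(v,a_+)$ for small $h$. Letting $\sigma\to0$ completes the proof. ∎

We also need to know that a front cannot rest on the slope of a single source.

**Lemma 7.** *Let $\Delta u+me^{y_1}g(u)\ge0$ in $\mathbb R^n$. Then $u\equiv a_-$ in each of the following cases:*

*(i) $h>0$ and $u\le\tilde U(y_1)$, with $m$ and $\tilde U$ from Lemma 6;*

*(ii) $h=0$, $m>0$, and $u\le-\theta$ for $y_1>0$.*

*Proof.* Taking the supremum over $y_2,\dots,y_n$, we may assume that $u$ depends only on $y_1$. Regard it as a radial function of $z\in\mathbb R^2$, with $|z|=2\sqrt m\,e^{y_1/2}$. Then $\Delta_zu+g(u)\ge0$. The singularity at $z=0$ is removable because $u$ is bounded, and $u\to a_-$ at infinity by (11). We now use the sliding method [16].

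(i) By (13) with $k=1$, $\tilde U$ becomes a radial function on $\mathbb R^2$ that exceeds $a_+$ near $0$ and is a strict supersolution elsewhere. No translate of it lying above $u$ can touch $u$, either at a finite point or at infinity. The set of translations for which it lies above $u$ is therefore open and closed, so it is all of $\mathbb R^2$. Hence $u\le\tilde U(+\infty)<-\theta$ everywhere, and Lemma 4 applies.

(ii) The set $E=\{u\ge-\theta\}$ is compact. Compare $u$ with the solutions $\Psi_0(z_1+s)$. If $u-\Psi_0$ is positive somewhere, it attains a positive maximum. At that point the two values cannot both lie in $[-1,-\theta]$, nor both in $[\theta,1]$. So $u\le\Psi_0$ everywhere whenever $\Psi_0\ge\theta$ on $E$, which holds for large $s$, and also whenever $u\le\Psi_0$ on $E$. By the strong maximum principle the inequality is then strict, so $s$ can be decreased further. Letting $s\to-\infty$ gives $u\equiv-1$. ∎

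## 4 Front Motion in 2D and Higher Dimensions

The arguments of this section hold for every $n\ge1$. For $h>0$, equation (7) gives

$$c(h)^2\,b=\tfrac12\,c(h)^2\Lambda(h)\;d_c^2\,e^{\eta d_c^2/4}\,\beta,\tag{15}$$

and by Proposition 1 the factor $c^2\Lambda$ lies between two positive constants.

We repeatedly use a sweeping argument. Say that a continuous function $u$ has a *contact point* on a compact set if $u\ge\theta$ on the set, with equality at that point. Suppose $u\ge\theta$ on the first member of a continuous family of compact sets, and no member has a contact point. Then $u>\theta$ on all of them.

If $u$ is a supersolution and $\mu\to\infty$ at contact points, (11) forces these points to the boundary of the set in inner variables. If the set also contains tangent balls of radius $\gg1/\eta$, it contains a half-space $y\cdot\nu<0$ in the limit, and Lemma 3 can be applied. The same remarks hold for subsolutions with $u\le-\theta$.

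For fixed $j$ we define

$$\underline\phi=\liminf_{t\to\infty}\phi,\quad\overline\phi=\limsup_{t\to\infty}\phi,\quad\underline\phi_t=\min_{s\le t}\phi(\cdot,s),\quad\overline\phi_t=\max_{s\le t}\phi(\cdot,s).$$

The first two are a Lipschitz stationary supersolution and subsolution. The function $\underline\phi_t$ is a stationary supersolution in any open set where $\phi_0=a_+$. Indeed, the minimum is attained either at some $s>0$, where $\phi_t\le0$, or at $s=0$, where the value is $a_+$. Similarly $\overline\phi_t$ is a stationary subsolution in any open set where $\phi_0=a_-$. At a positive distance from the boundary of such a set, both functions are uniformly continuous in $t$.

### 4.1 Motion Inside a Cell

Let $\mathcal C_p=V_p+\overline B(0,\gamma/2)$, a convex set containing $B(p,\gamma/2)$. Take $x_j\in\mathcal C_p$ with $x_j-p\to e$. Then $\mu\ge\eta^{-2}e^{\eta\gamma^2/2}\to\infty$, and only the site $p$ contributes to (10). Together with (15) this gives

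$$-\tfrac12\partial_\nu\hat b(0)=e\cdot\nu,\qquad\text{and}\qquad F=0\ \text{ if }\ |e|>d/2.\tag{16}$$

*Proof of Theorem 2(a).* Extend $\phi$ to negative times by its constant value on $B(x',\gamma)$. Consider the moving ball of radius $\gamma/2$ centered at $z(s)=p+e^{\eta s}(x'-p)$, $s\le t$. For $0\le s\le t$ it lies in $\mathcal C_p$ and outside $B(p,d_c/2+\gamma/2)$. At a boundary point with normal $\nu$, its velocity in inner variables is

$$v=(z-p)\cdot\nu=e\cdot\nu-\gamma/2.$$

By (16) and Lemma 3, there is no first time at which $\pm\phi=\theta$ somewhere on the ball. So $\pm\phi>\theta$ on it up to time $t$, and (11) applied at the center gives the claim. ∎

For (b) and (c) we use the dilates $\mathcal C_p^s=p+s(\mathcal C_p-p)$, $s_0\le s\le1$, where $s_0>0$ is small and fixed. They contain tangent balls of radius $s_0\gamma/2$, and $(x-p)\cdot\nu\ge s_0\gamma/2$ on their boundaries. Lemma 3 with $v=0$ and (16) give the following.

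**(D)** *For large $j$, a stationary supersolution has no contact point on $\mathcal C_p^s$. A stationary subsolution has no contact points (at the level $-\theta$) with $|e|>d/2$.*

### 4.2 Propagation

*Proof of Theorem 2(b).* It suffices to show that $\underline\phi\ge\theta$ on $\mathcal C_q^{s_0}$. Then (D) extends this to $\mathcal C_q$, and (11) gives the conclusion on $V_q$.

If $d=0$, then $q=p$ and $\phi_0=a_+$ on $B(p,\gamma/2)$. By (D) and continuity in $t$, $\underline\phi_t>\theta$ on $\mathcal C_p^{s_0}$ for all $t$. So we assume $d>0$.

*Step 1: filling the neighborhood of a site.* Let $\mathcal B_p=\{c(h)^2b_p\ge M\}$. By (15) this is a ball centered at $p$ of radius $d_c/2+O(1/\eta)$.

We claim that if $M$ is a large enough constant, then for large $j$ no stationary supersolution has a contact point on a ball of radius at least $M/\eta$ contained in $\mathcal B_p$. Otherwise we could select counterexamples with $M\to\infty$. Along them $\mu\to\infty$ and $F=\infty$, and the balls contain a half-space in the limit. This contradicts Lemma 3(+). We fix such an $M$.

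Call $p$ *ignited* if $\underline\phi\ge\theta$ on $\mathcal B_p$. By sweeping, $p$ is ignited as soon as $\underline\phi\ge\theta$ on one ball of radius at least $M/\eta$ in $\mathcal B_p$. The site $p$ of the theorem is ignited. Indeed, $\phi_0=a_+$ near a ball of fixed radius in $\mathcal B_p$, and by the claim $\underline\phi_t>\theta$ on that ball for all $t$.

*Step 2: crossing a gap.* We show that if $p$ is ignited and $l=|p-q|\le d_c-\gamma/\eta$, then $q$ is ignited. Let $z$ be the midpoint of $p$ and $q$. If a third site $p'$ has $|p'-z|^2\le(l^2+1)/4$, the parallelogram law gives $|p'-p|^2,\,|p'-q|^2\le l^2-\frac12$. By finite induction we may therefore assume that there is no such site. Then only $p$ and $q$ contribute to $b$ near $z$. Put

$$\lambda=\frac{2e^{-\eta l^2/4}}{(\epsilon\eta l)^2}\ \ge\ e^{\gamma/2}\Lambda(h).$$

In inner variables centered at $z$, we have $b=(1+o(1))\,l^2\lambda\cosh\xi$, where $\xi=(q-p)\cdot y$.

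Suppose $\lambda$ is bounded. Then $\lim h>0$, and $\lim\lambda>\Lambda(\lim h)$ by continuity. Take the lower relaxed limit of $\underline\phi$, and then its infimum over the directions orthogonal to $q-p$. This is a supersolution of the equation in (5). It is at least $\theta$ on a left half-line, so it tends to $a_+$ at $-\infty$ by (11). By Lemma 5 it is identically $a_+$. Hence $\underline\phi\ge\theta$ on a ball of radius $M/\eta$ in $\mathcal B_q$, and $q$ is ignited.

Suppose instead that $\lambda\to\infty$. Sweep a ball of radius $\eta^{-3/4}$ along the segment from $p$ to $q$. At a contact point with axial coordinate $s$, measured from $z$,

$$\mu\ge\big(\tfrac12-o(1)\big)\,l^2\lambda\,e^{\eta|s|(l-|s|)}\to\infty .$$

If $F=\infty$, this contradicts Lemma 3(+). If $F<\infty$, then $h\to0$ and $\xi=\eta ls$ is bounded. In that case (6) gives, in the limit,

$$F^2\ge\frac{e^{\gamma/2}\,l^2\cosh\xi}{6\sqrt3}>\frac{l^2\tanh^2\xi}4=\tfrac14|\nabla\hat b(0)|^2,$$

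and Lemma 3(+) is again contradicted. So the ball reaches $q$, and $q$ is ignited.

Step 2 is uniform in $p$ and $q$, so it can be iterated along any chain. Finally, $\mathcal B_q\supset\mathcal C_q^{s_0}$ for small $s_0$. ∎

### 4.3 Propagation Failure

Let $Z=X\setminus Y$ and $N=\{\operatorname{dist}(x,Y)<d_c/2+\gamma\}$. Fix $\varrho\in(0,\gamma/8)$, small in terms of $\gamma$. We construct a function $W$ with values in $\mathbb R\cup\{+\infty\}$, finite only within distance $d_c/2+4\varrho$ of $Y$, with $\inf W-a_-$ bounded below by a positive constant. It will have the following property.

**(W)** *For large $j$, if $u$ is a stationary subsolution in $N$ and $u\le W$, then $\sup(u-W)<0$.*

By continuity in $t$, (W) gives $\overline\phi_t\le W$ for all $t$, and hence $\overline\phi\le W$.

If $d=0$ (*regime I*), let $W=-\theta$ on the balls $\overline B(q,\varrho)$, $q\in Y$, and $W=+\infty$ elsewhere. Then (W) follows from (11), (16) and Lemma 3(−). We now assume $d>0$.

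*Step 1: necks.* Call $(p,q)\in Z\times Y$ a *neck* if $|p-q|^2\le d_c^2+\varrho^2$. Let $\mathcal M$ be the set of midpoints of necks.

Let $z$ be the midpoint of a neck $(p,q)$. Any third site $p'$ is at distance at least $1$ from one end of the neck and at least $d_c$ from the other. Hence

$$|p'-z|^2\ge|p-z|^2+\tfrac12(1-\varrho^2).$$

It follows that $b_Z\sim b_p$ and $b_Y\sim b_q$ on $B(z,4\varrho)$, and that these balls are disjoint. Also, $z$ is interior to no Voronoi cell.

If instead $\operatorname{dist}(x,\mathcal M)\ge\varrho/2$, the parallelogram law gives

$$\operatorname{dist}(x,Y)^2+\operatorname{dist}(x,Z)^2\ge\tfrac12(d_c^2+\varrho^2).\tag{17}$$

At such points $b_Z=o(b_Y)$ whenever $\operatorname{dist}(x,Y)^2\le d_c^2/4+\varrho^2/8$. From (7), (8), (17) and the hypothesis on $\operatorname{dist}(Y,Z)$ we obtain, everywhere in $\mathbb R^n$,

$$2\sqrt{b_Yb_Z}\le(1+o(1))\,e^{-\gamma d/2}\,\Lambda(h)\,d_c^2.\tag{18}$$

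*Step 2: a global coordinate.* If $\lim h>0$ (*regime II*), apply Lemma 6 to the limiting value of $h$, with $\lambda_1=e^{-\gamma d/4}\Lambda(\lim h)$. This gives $m$, $k_1$ and $\tilde U$. If $h\to0$, put

$$m=\frac1{6c(h)^2},\qquad k_1=\sqrt{1-\tfrac13e^{-\gamma d/2}}>\sqrt{2/3}.$$

We distinguish $\eta^{-1}\log m\to0$ (*regime III*) from $\lim\eta^{-1}\log m>0$ (*regime IV*). In regimes II–IV define

$$k(x)=\Big(1-\frac{4b_Yb_Z}{m^2d_c^4}\Big)^{1/2},\qquad\zeta(x)=\log\frac{2b_Y}{m\,d_c^2\,(1+k)}.$$

By (18) and (6), $k_1\le k\le1$ for large $j$. A direct computation gives the identity

$$b=d_c^2\,m\,(\cosh\zeta+k\sinh\zeta).\tag{19}$$

At bounded distance from $Y$ we also have

$$\zeta=\eta\big(d_c^2/4-\operatorname{dist}(x,Y)^2\big)+O(1).\tag{20}$$

Near a neck, $b_pb_q$ is a multiple of $e^{-2\eta|x-z|^2}$. Hence $k$ tends to a constant in inner variables, and this constant is $1$ if $\lim\operatorname{dist}(x_j,\mathcal M)>0$. By (10), $\zeta-\zeta(x_j)$ tends to a convex function. This limit is linear within $3\varrho$ of $\mathcal M$, with slope $2\lim\operatorname{dist}(x_j,Y)$.

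*Step 3: definition of $W$.* In regime II let $W=\min(W_1,W_2)$, where

- $W_1=\tilde U(\zeta)$ if $\operatorname{dist}(x,\mathcal M)\le3\varrho$;
- $W_2=-\theta$ if $\operatorname{dist}(x,\mathcal M)\ge2\varrho$ and $me^\zeta\ge\mu_0$.

Each is $+\infty$ elsewhere.

In regimes III and IV let $W=-\theta$ on

$$\mathcal P=\{\zeta+\chi\Theta\ge0\},$$

and $W=+\infty$ elsewhere. Here $\chi$ is a smooth nondecreasing function of $\operatorname{dist}(x,\mathcal M)$, equal to $0$ up to $\varrho$ and to $1$ from $2\varrho$ on. In regime III we take $\Theta=\log(m/\mu_0)$. In regime IV we take $\Theta=\eta\,\ell(x)$, where $\ell$ is chosen to keep $\partial\mathcal P$ away from near-critical points of $b_Y$, as follows.

For $Q\subset Y$ of diameter at most $d_c+1$, let $o_Q$ and $R_Q$ be the center and radius of the smallest ball containing $Q$. For every $\delta>0$ there is a smooth $\ell$ with

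$$\delta\le\ell\le2\delta,\qquad|\nabla\ell|+|\nabla^2\ell|\le C\delta,\qquad\big|d_c^2/4+\ell(o_Q)-R_Q^2\big|\ge\delta/C\quad\text{for all }Q,\tag{21}$$

where $C$ does not depend on $\delta$ or $j$.

To see this we use a coloring device of Donaldson [17]. Each cube of the unit grid contains at most $N_1$ of the points $o_Q$, counted with multiplicity. Color the cubes with $3^n$ colors so that the doubles of cubes of the same color are disjoint, and start from $\ell=\delta$. At step $i$, for each cube of color $i$, add a cutoff equal to $1$ on the cube and supported in its double, multiplied by a number in $[0,\delta_i]$, where $\delta_i=\delta(16N_1)^{-i}$. This number can be chosen so that the last quantity in (21) is at least $\delta_i/(4N_1)$ for all $o_Q$ in the cube, since at most half of the interval is excluded. The later steps change that quantity by at most $\delta_i/(8N_1)$. This proves (21).

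We fix $\delta$ small; in particular $2\delta<\min(\varrho^2/8,\ \lim\eta^{-1}\log m)$.

*Step 4: proof of (W).* Suppose that $u_j\le W$ and $u_j(x_j)-W(x_j)\to0$. Let $\rho=\lim\operatorname{dist}(x_j,\mathcal M)$, and let $\bar u$ be the upper relaxed limit of $u_j$ in inner variables. Then $\bar u(0)>a_-$.

*Regime II.* We cannot have $\zeta(x_j)\to-\infty$, because $\tilde U(-\infty)>a_+$. Nor can we have $\zeta(x_j)\to+\infty$, by (11). So $\zeta(x_j)$ is bounded, and by (20) the exponentials in $\hat b$ have slope $d$. We rescale $y$ by $d$ and use (19).

- If $\rho>2\varrho$, Lemma 4 gives $\bar u\equiv a_-$.
- If $\rho=2\varrho$, then $k\to1$, and Lemma 7(i) gives $\bar u\equiv a_-$.
- If $\rho<2\varrho$, then $\bar u$ is touched from above at $0$ by $\tilde U$ composed with an affine function of unit slope. This is a strict supersolution by (13).

Each alternative is a contradiction.

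*Regimes III and IV, with $\mu$ bounded.* On $\mathcal P$ we have $b\ge\frac12d_c^2\,me^{-\chi\Theta}$. So we are in regime III and $\chi(x_j)\to1$, whence $\rho>\varrho$ and $b\sim b_Y$. The exponentials in $\hat b$ again have slope $d$, the limit equation has $h=0$, and $\chi\Theta$ becomes constant in inner variables. If $\rho>2\varrho$, Lemma 4 applies. Otherwise $\hat b$ is a single exponential and $\bar u\le-\theta$ on $\{\hat b>1\}$, so Lemma 7(ii) applies. In both cases $\bar u\equiv a_-$, a contradiction.

*Regimes III and IV, with $\mu\to\infty$.* By (11), $(\zeta+\chi\Theta)(x_j)\to0$. Let $e$ and $\vartheta$ be the gradients at $y=0$ of the limits of $\zeta-\zeta(x_j)$ and $\chi\Theta-(\chi\Theta)(x_j)$. Then $\vartheta=0$ in regime III, and $|\vartheta|\le C\delta$ in regime IV. By convexity, $\mathcal P$ contains the half-space $(e+\vartheta)\cdot y>0$ in the limit. Put $\nu=-(e+\vartheta)/|e+\vartheta|$. Lemma 3(−) with $v=0$ gives a contradiction once we show that $e+\vartheta\ne0$ and

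$$-\partial_\nu\hat b(0)>2F.\tag{22}$$

If $\rho<\varrho$, then $\zeta(x_j)\to0$, $\vartheta=0$ and $|e|=d$. By (19), $F=d/\sqrt6$ and $-\partial_\nu\hat b(0)=kd>\sqrt{2/3}\,d=2F$.

If $\varrho\le\rho\le2\varrho$, then $b\sim b_Y\sim d_c^2me^\zeta$ and $\zeta(x_j)\le o(1)$. Thus $F\le d/\sqrt6$, $\nabla\hat b(0)=e$ and $|e|\ge d$. Therefore $-\partial_\nu\hat b(0)\ge d-2|\vartheta|$, and (22) holds for small $\delta$.

If $\rho>2\varrho$, we are in regime IV, since in regime III $\mu$ would be bounded. Here $F=0$ and $\nabla\hat b(0)=e$, so it suffices to show that $|e|>|\vartheta|$. Suppose not. Let $Q$ consist of the sites that contribute to (10), and let $\bar q$ be their mean with the limiting weights $\pi_q$. Then $|\bar q-x_j|\le C\delta$. By (20), every $q\in Q$ satisfies

$$|x_j-q|^2=R^2+o(1),\qquad R^2:=d_c^2/4+\ell(x_j).$$

On the one hand,

$$R_Q^2\ge\sum\pi_q|q-\bar q|^2=R^2-|\bar q-x_j|^2+o(1).$$

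On the other hand, strong convexity of $x\mapsto\max_Q|x-q|^2$ gives

$$R^2+o(1)\ge R_Q^2+|x_j-o_Q|^2.$$

Hence $|x_j-o_Q|\le C\delta$ and $|R^2-R_Q^2|\le C\delta^2$. Since $|\nabla\ell|\le C\delta$, it follows that $|d_c^2/4+\ell(o_Q)-R_Q^2|\le C\delta^2$. For small $\delta$ this contradicts (21). This proves (W).

*Step 5: proof of Theorem 2(c).* Let $q\in Y$, and let $x_j\in\mathcal C_q$ satisfy $\lim|x_j-q|\le d/2$. We claim that $W\le-\theta$ on $B(x_j,1/\eta)$ for large $j$. In regime I this is clear. In the other regimes, $x_j$ is at distance at least $\gamma/2>4\varrho$ from $\mathcal M$. The claim then follows from $b_q(x_j)\to\infty$ in regimes II and III, and from (20) in regime IV.

Taking $x_j=q$ and applying (11) to $\overline\phi_t\le W$ gives the bound on $\phi(q,t)$. Next, $\overline\phi\le-\theta$ on $\mathcal C_q^{s_0}$ for small $s_0$, and we sweep with the sets $\mathcal C_q^s$. Contact points with $\lim|x_j-q|\le d/2$ are excluded by the claim and (11). The others are excluded by (D). So $\overline\phi\le-\theta$ on $\mathcal C_q$, and (11) gives the conclusion on $V_q$. ∎

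### 4.4 Lattices and Disordered Arrays

Start from $\phi_0=a_+$ on $B(p,\gamma)$ and $\phi_0=a_-$ elsewhere. By (b), every site joined to $p$ by steps at most $d_c-\gamma/\eta$ ends in the upper phase. By (c), every site not joined to $p$ by steps less than $d_c+\gamma/\eta$ stays in the lower phase forever. For an infinite array, the wave therefore reaches infinitely many sites if $d_c$ exceeds the percolation distance of $X$ at $p$ by more than $\gamma/\eta$. It reaches only finitely many if $d_c$ falls short of that distance by more than $\gamma/\eta$.

Now let $X$ be connected by nearest-neighbor steps of a common length, as are the square, triangular, honeycomb and cubic lattices. In the original variables of (1), the threshold is

$$\frac{2\alpha\,e^{-\eta d_0^2/4}}{D\,\eta^2d_0^2}=(1+o(1))\,\Lambda(h),\qquad\eta d_0^2\to\infty,\tag{23}$$

uniformly for $0<h\le h_0$. Above it, one excited site ignites the whole lattice. Below it, every assignment of the two phases to the sites persists for all time.

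For $h\to0$, equations (6) and (23) give, in the variables of (2),

$$\frac{c_0h}\epsilon\sim\frac{\eta\,e^{\eta/8}}{\sqrt{12\sqrt3}}.$$

This is the value at which the equilibria of (3) between two sites disappear. For fixed $h$, the strict inequality in (6) shows that (3) overestimates the range of pinning, even if $c_0h$ is replaced by the exact speed $c(h)$.

The error is unbounded for the cubic $f$. As $h$ increases to $1/(3\sqrt3)$, where bistability ends, $c(h)=-\frac32a_0$ tends to $\sqrt3/2$, but $\Lambda(h)\to0$. Otherwise the compactness argument of Section 3 would produce a nonconstant bounded solution with $g\ge0$, and such a solution would be concave on $\mathbb R$.

## 5 Conclusions

We have described the motion and the arrest of fronts for the full equation (2) with narrow sources, in any dimension and for any separated array. Inside a Voronoi cell, and outside the ball of radius $d_c/2$ about its site, a front is carried outward by $\dot x=\eta(x-p)$. This is the distance-function flow known in computational geometry [18]. The favored phase passes from one site to another only through gaps shorter than $d_c$, up to an error $o(1/\eta)$. Neither the curvature of the front nor the joint action of several sites alters this threshold.

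For large $\eta$ this answers the selection question raised in [2]. In the scaling $h=O(\epsilon)$ used there, $d_c=O(1/\eta)$. A front that initially avoids the sites therefore ends along the boundary of the union of the Voronoi cells of the sites it encloses, provided $r_\epsilon$ and $1/\gamma$ exceed the size of the cells. For stronger imbalance, the enclosed sites are replaced by the percolation clusters that the initial data ignite.

The results are asymptotic in $\eta$, and the proof gives no explicit value of $\eta_0$. The function $\Lambda$ is characterized by (5) and (6), but we have no closed form for it. We make no claim about the region beyond $r_\epsilon$, about the profile within $\gamma$ of the Voronoi faces, or about sites lying within about $\gamma$ of the initial front. Ring-shaped sources and domain boundaries have not been treated.
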